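\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bD}{{\mathrm{b}D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{nott}{Notation}[section]
\theoremstyle{plain}
\newtheorem{teo}[nott]{Theorem}
\newtheorem{lem}[nott]{Lemma}
\newtheorem{prop}[nott]{Proposition}

\title[Clark Measures of Rational Inner Functions]{A Short Computation of the Clark Measures of Rational Inner Functions on Bounded Symmetric Domains}
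\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Math Subject Classification 2020}: 32M15, 31C10}

\begin{document}

\begin{abstract}
Let $\phi$ be a rational inner function on a bounded symmetric domain whose \v Silov boundary has dimension $m$. By a theorem of Calzi, each Clark measure $\mu_\alpha$ of $\phi$ is a constant multiple of $\abs{\nabla\phi}^{-1}\cdot\Hc^{m-1}$ on the corresponding level set of $\phi$. We give a short proof of this theorem, including its assertions on the singular set, the level sets, and the boundary values of $\phi$. The tools are finite Blaschke products, Hurwitz's theorem, and one application of the smooth coarea formula. We also simplify the proof of Calzi's criterion for the density of the holomorphic polynomials in $L^2(\mu_\alpha)$ on polydiscs.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Db$ be the unit disc and $\T$ the unit circle. If $\phi\colon\Db\to\Db$ is holomorphic and $\alpha\in\T$, the function
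\[
\Re\frac{\alpha+\phi}{\alpha-\phi}=\frac{1-\abs{\phi}^2}{\abs{\alpha-\phi}^2}
\]
is the Poisson integral of a positive measure $\mu_\alpha$ on $\T$, named after D.\ N.\ Clark (cf.~\cite{Clark}, and~\cite{CMR} for the classical theory). When $\phi$ is a finite Blaschke product, $\mu_\alpha$ consists of a mass $1/\abs{\phi'(\zeta)}$ at each solution $\zeta$ of $\phi(\zeta)=\alpha$.

With the Poisson--Szeg\H o integral in place of the Poisson integral, the definition carries over to balls, polydiscs, and general bounded symmetric domains $D$ (cf.~\cite{AD,Doubtsov,BoundedClark}). For rational inner functions, $\mu_\alpha$ was computed in~\cite{BCS,ABBCS} on the bidisc and, in the absence of boundary singularities, on polydiscs. M.\ Calzi then settled the general case in~\cite[Theorem 2.3]{Calzi}. He deduced in~\cite[Theorem 2.6]{Calzi} a criterion for the holomorphic polynomials to be dense in $L^2(\mu_\alpha)$ when $D$ is a polydisc.

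The proof of~\cite[Theorem 2.3]{Calzi} is the only one we know in this generality. It reduces to domains of tube type by the structure theorem of Kor\'anyi and V\'agi~\cite{KV}. It then compares real and complex codimensions by a stratification, and uses Cayley transforms to import an argument of Bickel, Pascoe, and Sola~\cite{BPS}. The boundary values and the formula for $\mu_\alpha$ come from the vaguely continuous disintegration of $\mu_\alpha$ over $\bD/\T$ established in~\cite{BoundedClark}, where $\bD$ is the \v Silov boundary. This is combined with the one-variable formula and two coarea computations over $\bD/\T$.

The proof given here uses none of these ingredients. It rests on two observations. First, almost every complex line $\C\zeta$, $\zeta\in\bD$, misses the common zeros of the numerator and the denominator of $\phi$. This single fact bounds the dimension of the singular set, identifies the closures of the level sets, and shows that the singular set has no mass. Second, if we approximate $\phi$ by $\rho\phi$, rather than by $\phi(\rho\,\cdot\,)$, then $\mu_\alpha$ is approximated by the Poisson kernel \emph{of the disc} composed with $\phi$. Integration along the level sets of $\phi$ then gives the formula.

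Slicing by lines through the origin and replacing $\phi$ with $\rho\phi$ are both familiar devices. The former was applied to Clark measures in~\cite{AD,Doubtsov,BoundedClark,Calzi}, and identity~\eqref{eq:inv} below is a weak form of the disintegration theorems used there.

The paper is arranged as follows. Section~\ref{sec:2} contains the notation and the proof of~\cite[Theorem 2.3]{Calzi}. Section~\ref{sec:3} contains the proof of~\cite[Theorem 2.6]{Calzi}.

\section{Rational Inner Functions on Symmetric Domains}\label{sec:2}

\begin{nott}
We work in the setting of~\cite{Calzi}. Thus, $D$ is a convex circular bounded symmetric domain in $\C^n$, and the identity component $K$ of its group of linear automorphisms consists of unitary maps. The \v Silov boundary $\bD$ is a compact connected real analytic submanifold of $\C^n$, which is also real algebraic and $\T$-invariant (cf.~\cite[Theorem 6.5]{Loos}). We write $m$ for its dimension and $\Hc^k$ for the Hausdorff measure which extends $k$-dimensional volume. We set $c\coloneqq\Hc^m(\bD)$ and $\beta\coloneqq c^{-1}\chi_{\bD}\cdot\Hc^m$.

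A real algebraic set is a finite union of analytic submanifolds, and its dimension is the largest dimension of a submanifold contained in it (cf.~\cite[Chapter 2]{BCR}). The empty set has dimension $-\infty$.

We fix a holomorphic function $\phi\colon D\to\Db$ of the form $p/q$, with $p,q$ coprime holomorphic polynomials. We assume that $\phi$ is inner: the limit $\phi_1(\zeta)\coloneqq\lim_{\rho\to1^-}\phi(\rho\zeta)$ exists and lies in $\T$ for $\beta$-almost every $\zeta\in\bD$. Wherever $q\neq0$, we also write $\phi$ for $p/q$ and $\nabla\phi$ for its holomorphic gradient. For $\alpha\in\T$, we set
\[
N\coloneqq\{\zeta\in\bD\colon q(\zeta)=0\},\qquad V_\alpha\coloneqq\{\zeta\in\bD\colon p(\zeta)=\alpha q(\zeta)\}.
\]

The Clark measure $\mu_\alpha$ is the unique positive Radon measure on $\bD$ with
\[
(\Pc\mu_\alpha)(z)\coloneqq\int_{\bD}\Pc(z,\zeta)\,\dd\mu_\alpha(\zeta)=\Re\frac{\alpha+\phi(z)}{\alpha-\phi(z)}\qquad(z\in D),
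\]
where $\Pc$ is the Poisson--Szeg\H o kernel.

Lastly, for a polynomial $P$ and $\zeta\in\bD$, we define $P^\zeta(w)\coloneqq P(w\zeta)$ for $w\in\C$.
\end{nott}

We need two further classical facts about $D$. Neither involves $\phi$, and both are evident for polydiscs.

\begin{prop}\label{prop:D}
The following hold:
\begin{enumerate}
\item[\textnormal{(1)}] $\Pc(z,\,\cdot\,)$ is positive and continuous for each $z\in D$, and $\Pc(g\cdot\beta)=g$ on $D$ whenever $g$ is holomorphic near the closure $\Cl(D)$;
\item[\textnormal{(2)}] for each $\zeta\in\bD$, there are an integer $k$ and an orthonormal basis of $\C^n$ in whose coordinates the tangent space $T_\zeta\bD$ is $\R^k\times\C^{n-k}$.
\end{enumerate}
\end{prop}

For (1), cf.~\cite{Koranyi} or~\cite[Section 2]{BoundedClark}. For (2), cf.~\cite[Theorems 3.13, 5.6, and 6.5]{Loos}.\footnote{In terms of the Jordan triple product of $D$, these theorems state that $\C^n=A\oplus iA\oplus B$ and $T_\zeta\bD=iA\oplus B$. Here $A$ is the real space of solutions of $\{\zeta,x,\zeta\}=x$, while $A\oplus iA$ and $B$ are the eigenspaces of $\{\zeta,\zeta,\,\cdot\,\}$ for the eigenvalues $1$ and $1/2$. Orthogonality holds for every $K$-invariant scalar product. Indeed, $i\{a,a,\,\cdot\,\}$ lies in the Lie algebra of $K$, so that $\langle\{a,b,x\}\vert y\rangle=\langle x\vert\{b,a,y\}\rangle$ by polarization. Hence the two eigenspaces are orthogonal, and $\langle x\vert y\rangle=\langle\{\zeta,x,\zeta\}\vert y\rangle=\langle\zeta\vert\{x,\zeta,y\}\rangle$ is symmetric, thus real, for $x,y\in A$. It remains to join orthonormal bases of $iA$ over $\R$ and of $B$ over $\C$.} We may now state the main result.

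\begin{teo}\label{teo:main}
For every $\alpha\in\T$:
\begin{enumerate}
\item[\textnormal{(1)}] $\dim N\leqslant m-2$;
\item[\textnormal{(2)}] $\Cl(\phi_1^{-1}(\alpha))=\Cl(V_\alpha\setminus N)=V_\alpha$, and $\dim V_\alpha=m-1$;
\item[\textnormal{(3)}] $\phi_1(\zeta)$ exists and belongs to $\T$ for every $\zeta\in\bD$;
\item[\textnormal{(4)}] $\nabla\phi$ has no zeros on $\bD\setminus N$, and
\begin{equation}\label{eq:main}
\mu_\alpha=\frac{2\pi}{c\abs{\nabla\phi}}\chi_{V_\alpha\setminus N}\cdot\Hc^{m-1}=\frac{2\pi}{c\abs{\nabla\phi}}\chi_{\phi_1^{-1}(\alpha)}\cdot\Hc^{m-1}=\frac{2\pi}{c\abs{\nabla\phi}}\chi_{V_\alpha}\cdot\Hc^{m-1}.
\end{equation}
\end{enumerate}
\end{teo}

This is~\cite[Theorem 2.3]{Calzi}, with the small addition that $V_\alpha\setminus N$ is already dense in $V_\alpha$. In particular, the support of $\mu_\alpha$ is exactly $\Cl(\phi_1^{-1}(\alpha))$, as conjectured for polydiscs in~\cite[Section 2.1]{ABBCS}. On polydiscs, (1) goes back to~\cite{AMS}, the equality $\Cl(\phi_1^{-1}(\alpha))=V_\alpha$ to~\cite[Theorem 2.6]{BPS}, and (3) to~\cite[Corollary 14.6]{Knese}.

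The proof requires one lemma. Recall that a non-constant finite Blaschke product maps $\T$ onto $\T$, takes no unimodular value off $\T$, and has no critical point on $\T$.

\begin{lem}\label{lem:slices}
The following hold:
\begin{enumerate}
\item[\textnormal{(1)}] $q$ and $p-\alpha q$ have no zeros in $D$, for every $\alpha\in\T$;
\item[\textnormal{(2)}] $\phi^\zeta\coloneqq p^\zeta/q^\zeta$ is a non-constant finite Blaschke product for every $\zeta\in\bD$;
\item[\textnormal{(3)}] the set $E$ of the $\zeta\in\bD$ for which $p^\zeta$ and $q^\zeta$ have a common zero in $\C$ is $\beta$-negligible and contains $\T N$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $p$ and $q$ are coprime, their common zero set $Z\subseteq\C^n$ has complex dimension $\leqslant n-2$.

(1) The zero set of $q$ in $D$ lies in $Z$, because $p=\phi q$ on $D$. If it were not empty, it would have complex dimension $n-1$. Hence $q$ has no zeros in $D$, and neither has $p-\alpha q=(\phi-\alpha)q$.

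(2) We have $p=\phi_1q$ wherever $\phi_1$ exists. Therefore $\abs p=\abs q$ almost everywhere on $\bD$, and then everywhere on $\bD$ by continuity. As $q^\zeta(0)\neq0$, the rational function $\phi^\zeta$ is unimodular at all but finitely many points of $\T$. It also maps $\Db$ into $\Db$, so it is a non-constant finite Blaschke product.

(3) The cone $\C Z$ is the image of $\C\times Z$ under a polynomial map, so its Zariski closure has dimension $\leqslant n-1$. Thus some non-zero holomorphic polynomial $R$ vanishes on $\C Z$. Since $0\notin Z$, this cone contains $E$. Now, $R$ cannot vanish identically on the \v Silov boundary, which is a connected analytic manifold, so its zeros there form a $\beta$-negligible set. Finally, $N\subseteq Z$ because $\abs p=\abs q$ on $\bD$, whence $\T N\subseteq E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}.]
\textsc{Step I} By Lemma~\ref{lem:slices}, $\phi_1(w\zeta)$ exists and equals $\phi^\zeta(w)\in\T$ for all $\zeta\in\bD$ and $w\in\T$. This proves (3). From $p=\phi_1q$ we also get
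\begin{equation}\label{eq:incl}
V_\alpha\setminus N\subseteq\phi_1^{-1}(\alpha)\subseteq V_\alpha.
\end{equation}
At $\zeta\in\bD\setminus N$, the derivative of $\phi$ along the tangent vector $i\zeta$ is $i(\phi^\zeta)'(1)\neq0$. Hence $\nabla\phi(\zeta)\neq 0$, and $\phi\colon\bD\setminus N\to\T$ is a submersion. Its fibres $V_\gamma\setminus N$, $\gamma\in\T$, are therefore submanifolds of dimension $m-1$. They are not empty, since each of them meets every circle $\T\zeta$ with $\zeta\in\bD\setminus E$.

\textsc{Step II} Let us prove (1). Suppose that $N$ contains a submanifold $S$ of dimension $m-1$. Since $q^\zeta\not\equiv0$, the set $S$ contains no arc of a circle $\T\zeta$. These circles are the integral curves of the vector field $\zeta\mapsto i\zeta$, so $i\zeta\notin T_\zeta S$ for some $\zeta\in S$. The multiplication $\T\times S\to\bD$ is then a local diffeomorphism at $(1,\zeta)$. Thus $\T N$ has interior points in $\bD$, contrary to $\beta(\T N)=0$.

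\textsc{Step III} Let us prove (2). The previous steps give $\dim V_\alpha=m-1$. Put $h\coloneqq p-\alpha q$, take $\zeta\in V_\alpha$, and choose $\zeta_j\in\bD\setminus E$ with $\zeta_j\to\zeta$. The polynomials $h^{\zeta_j}$ converge locally uniformly on $\C$ to $h^\zeta$, which vanishes at $1$ but not at $0$. By Hurwitz's theorem, there are $w_j\to1$ such that $h^{\zeta_j}(w_j)=0$ for large $j$. As $\zeta_j\notin E$, we have $q^{\zeta_j}(w_j)\neq0$. Therefore $\phi^{\zeta_j}(w_j)=\alpha$, which forces $w_j\in\T$. Hence the points $w_j\zeta_j$ lie in $V_\alpha\setminus N$ and converge to $\zeta$. Since $V_\alpha$ is closed, (2) follows from~\eqref{eq:incl}.

\textsc{Step IV} We now approximate $\mu_\alpha$ and show that $\mu_\alpha(N)=0$. For $\rho\in(0,1)$, set
\[
g_\rho\coloneqq\frac{\alpha+\rho\phi}{\alpha-\rho\phi}\quad\text{on $D$},\qquad k_\rho\coloneqq\frac{1-\rho^2}{\abs{\alpha-\rho\phi_1}^2}\quad\text{on $\bD$}.
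\]
Then $g_\rho$ is bounded and holomorphic, and $k_\rho$ is the radial limit of $\Re g_\rho$. Apply Proposition~\ref{prop:D}~(1) to $g_\rho(t\,\cdot\,)$, take real parts, and let $t\to1^-$. Dominated convergence gives $\Pc(k_\rho\cdot\beta)=\Re g_\rho$. Moreover, by the mean value property, $k_\rho$ has mean $\Re g_\rho(0)$ on every circle $\T\zeta$. Since $\beta$ is $\T$-invariant,
\begin{equation}\label{eq:mean}
\int_{\bD}fk_\rho\,\dd\beta=\Re g_\rho(0)\int_{\bD}f\,\dd\beta
\end{equation}
for every $\T$-invariant $f\in C(\bD)$. In particular, the positive measures $k_\rho\cdot\beta$ have bounded masses. Each of their vague cluster points, as $\rho\to1^-$, has Poisson--Szeg\H o integral $\lim_{\rho\to1^-}\Re g_\rho=\Pc\mu_\alpha$. Hence $k_\rho\cdot\beta\to\mu_\alpha$ vaguely, and~\eqref{eq:mean} yields
\begin{equation}\label{eq:inv}
\int_{\bD}f\,\dd\mu_\alpha=\mu_\alpha(\bD)\int_{\bD}f\,\dd\beta
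\end{equation}
for the same $f$. If $N\neq\emptyset$, take $f=\max(0,1-j\dist(\,\cdot\,,\T N))$ and let $j\to\infty$. Since $\T N$ is compact and $\beta$-negligible, we obtain $\mu_\alpha(\T N)=0$.

\textsc{Step V} It remains to compute $\mu_\alpha$ on $\bD\setminus N$. For $\zeta\in\bD\setminus N$, the $\C$-linear form $\dd\phi(\zeta)/(i\phi(\zeta))$ is real on $T_\zeta\bD$, because $\abs\phi=1$ on $\bD\setminus N$. In the coordinates of Proposition~\ref{prop:D}~(2), its vector of coefficients thus lies in $\R^k\times\{0\}$. Consequently, the restriction of $\dd\phi(\zeta)$ to $T_\zeta\bD$ has norm $\abs{\nabla\phi(\zeta)}$.

Take a continuous function $f$ with compact support in $\bD\setminus N$. The coarea formula for the submersion $\phi\colon\bD\setminus N\to\T$ (cf., e.g.,~\cite[Theorem 3.2.22]{Federer}) gives
\[
\int_{\bD}fk_\rho\,\dd\beta=\frac1c\int_\T\frac{1-\rho^2}{\abs{\alpha-\rho\gamma}^2}F(\gamma)\,\dd\Hc^1(\gamma),\qquad F(\gamma)\coloneqq\int_{V_\gamma\setminus N}\frac{f}{\abs{\nabla\phi}}\,\dd\Hc^{m-1}.
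\]
The function $F$ is continuous, as one sees using a partition of unity and charts in which an argument of $\phi$ is one of the coordinates. The integral over $\T$ is $2\pi$ times the classical Poisson integral of $F$ at $\rho\alpha$. Letting $\rho\to1^-$, we find
\[
\int_{\bD}f\,\dd\mu_\alpha=\frac{2\pi}{c}F(\alpha).
\]
Together with $\mu_\alpha(N)=0$, this is the first equality in~\eqref{eq:main}. The other two follow from~\eqref{eq:incl}, since $\Hc^{m-1}(N)=0$ by (1).
\end{proof}

\section{The Equality $H^2(\mu_\alpha)=L^2(\mu_\alpha)$ on Polydiscs}\label{sec:3}

In this section $D=\Db^n$, so that $\bD=\T^n$ and $m=n$. Let $H^2(\mu_\alpha)$ be the closed subspace of $L^2(\mu_\alpha)$ generated by the holomorphic polynomials, and let $\pr_j\colon\T^n\to\T^{n-1}$ be the map which deletes the $j$-th coordinate. By a hypersurface of $\T^{n-1}$ we mean a real algebraic subset of dimension $n-2$.\footnote{When $n=1$ there are no hypersurfaces, and the polynomial $a$ in the proof below is a non-zero constant.}

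\begin{teo}\label{teo:poly}
For $\alpha\in\T$, the following conditions are equivalent:
\begin{enumerate}
\item[\textnormal{(1)}] $H^2(\mu_\alpha)=L^2(\mu_\alpha)$;
\item[\textnormal{(2)}] $\pr_j^{-1}(V)\not\subseteq\Cl(\phi_1^{-1}(\alpha))$ for every $j=1,\dots,n$ and every hypersurface $V$ of $\T^{n-1}$.
\end{enumerate}
\end{teo}

This is~\cite[Theorem 2.6]{Calzi}; the case $n=2$ is~\cite[Theorems 4.2 and 4.3]{ABBCS}. For (1)$\implies$(2), an explicit function orthogonal to $H^2(\mu_\alpha)$ replaces the argument of~\cite{Calzi} with Hardy spaces of small exponent. For the converse, we keep the approach of~\cite{ABBCS,Calzi}, which expresses $\overline{\zeta_j}$ as a rational function on $V_\alpha$, and we dilate the denominator as in~\cite{Calzi}. The analysis of common factors made there is replaced by a standard use of Hurwitz's theorem (cf., e.g.,~\cite[Section 2.1]{BPS}).

\begin{proof}
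Set $h\coloneqq p-\alpha q$ and write $z=(z_1,z')$. Recall that $\Cl(\phi_1^{-1}(\alpha))=V_\alpha$.

\textsc{Step I} Suppose that (2) fails. After permuting the coordinates, $X\coloneqq\T\times V\subseteq V_\alpha$ for some hypersurface $V$. Since $\dim X=n-1$, Theorem~\ref{teo:main} gives $\mu_\alpha(X\setminus N)>0$. Define
\[
G(\zeta)\coloneqq\zeta_1q(\zeta)\abs{\nabla\phi(\zeta)}
\]
on $X\setminus N$, and $G\coloneqq0$ elsewhere. Then $G$ has no zeros on $X\setminus N$, and it is bounded because $q\nabla\phi=\nabla h$ on $V_\alpha\setminus N$. For every holomorphic polynomial $P$, formula~\eqref{eq:main} yields
\[
\int_{\T^n}PG\,\dd\mu_\alpha=\frac{2\pi}{c}\int_X\zeta_1q(\zeta)P(\zeta)\,\dd\Hc^{n-1}(\zeta)=0.
\]
Indeed, $\chi_X\cdot\Hc^{n-1}$ is invariant under rotations of the first variable, and $\zeta_1qP$ has mean zero on each circle $\T\times\{\zeta'\}$. Thus $\overline G$ is a non-zero element of $L^2(\mu_\alpha)$ orthogonal to $H^2(\mu_\alpha)$, and (1) fails.

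\textsc{Step II} Suppose that (2) holds. Write $h(z)=a(z')+z_1b(z)$ with polynomials $a$ and $b$. By Lemma~\ref{lem:slices}, $a=h(0,\,\cdot\,)$ has no zeros in $\Db^{n-1}$. Let $W$ be its zero set in $\T^{n-1}$. For $\zeta'\in W$, the function $h(\,\cdot\,,\zeta')$ vanishes at $0$, and it is the limit for $\rho\to1^-$ of the functions $h(\,\cdot\,,\rho\zeta')$, which have no zeros in $\Db$. By Hurwitz's theorem it vanishes identically, so $\T\times W\subseteq V_\alpha$. Hence $\dim W\leqslant n-2$, and equality is excluded by (2). It follows from~\eqref{eq:main} that $\mu_\alpha(\T\times W)=0$.

For $\rho\in(0,1)$, the function $r_\rho(z)\coloneqq-b(z)/a(\rho z')$ is holomorphic near $\Cl(\Db^n)$. It is thus a uniform limit of polynomials on $\T^n$, so that $r_\rho H^2(\mu_\alpha)\subseteq H^2(\mu_\alpha)$. On $V_\alpha$ we have
\[
r_\rho(\zeta)=\overline{\zeta_1}\,\frac{a(\zeta')}{a(\rho\zeta')},
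\]
which tends to $\overline{\zeta_1}$ off $\T\times W$ as $\rho\to1^-$. To bound this quotient, let $d\coloneqq\deg a$ and factor $a(w\zeta')=a(0)\prod_{\ell=1}^d(1-\lambda_\ell w)$, where $\abs{\lambda_\ell}\leqslant1$. Since
\[
\abs{1-\lambda_\ell}\leqslant\abs{1-\rho\lambda_\ell}+(1-\rho)\leqslant2\abs{1-\rho\lambda_\ell},
\]
we get $\abs{r_\rho}\leqslant2^d$ on $V_\alpha$. By dominated convergence, $H^2(\mu_\alpha)$ is invariant under multiplication by $\overline{\zeta_1}$, and likewise by every $\overline{\zeta_j}$. It therefore contains all trigonometric polynomials, and (1) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS}
Agler, J., McCarthy, J.\ E., Stankus, M., Toral Algebraic Sets and Function Theory on Polydisks, \emph{J.\ Geom.\ Anal.} \textbf{16} (2006), 551--562.

\bibitem{AD}
Aleksandrov, A.\ B., Doubtsov, E., Clark Measures on the Complex Sphere, \emph{J.\ Funct.\ Anal.} \textbf{278} (2020), 108314.

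\bibitem{ABBCS}
Anderson, J.\ T., Bergqvist, L., Bickel, K., Cima, J.\ A., Sola, A.\ A., Clark Measures for Rational Inner Functions II: General Bidegrees and Higher Dimensions, \emph{Ark.\ Mat.} \textbf{62} (2024), 331--368.

\bibitem{BCS}
Bickel, K., Cima, J.\ A., Sola, A.\ A., Clark Measures for Rational Inner Functions, \emph{Michigan Math.\ J.} \textbf{73} (2023), 1021--1057.

\bibitem{BPS}
Bickel, K., Pascoe, J.\ E., Sola, A., Singularities of Rational Inner Functions in Higher Dimensions, \emph{Amer.\ J.\ Math.} \textbf{144} (2022), 1115--1157.

\bibitem{BCR}
Bochnak, J., Coste, M., Roy, M.-F., \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BoundedClark}
Calzi, M., Clark Measures on Bounded Symmetric Domains, arXiv:2403.05429 (2024).

\bibitem{Calzi}
Calzi, M., Clark Measures Associated with Rational Inner Functions on Bounded Symmetric Domains, arXiv:2410.20985 (2024).

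\bibitem{CMR}
Cima, J.\ A., Matheson, A.\ L., Ross, W.\ T., \emph{The Cauchy Transform}, American Mathematical Society, 2006.

\bibitem{Clark}
Clark, D.\ N., One Dimensional Perturbations of Restricted Shifts, \emph{J.\ Analyse Math.} \textbf{25} (1972), 169--191.

\bibitem{Doubtsov}
Doubtsov, E., Clark Measures on the Torus, \emph{Proc.\ Amer.\ Math.\ Soc.} \textbf{148} (2020), 2009--2017.

\bibitem{Federer}
Federer, H., \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Knese}
Knese, G., Integrability and Regularity of Rational Functions, \emph{Proc.\ London Math.\ Soc.} \textbf{111} (2015), 1261--1306.

\bibitem{Koranyi}
Kor\'anyi, A., The Poisson Integral for Generalized Half-Planes and Bounded Symmetric Domains, \emph{Ann.\ of Math.} \textbf{82} (1965), 332--350.

\bibitem{KV}
Kor\'anyi, A., V\'agi, S., Rational Inner Functions on Bounded Symmetric Domains, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{254} (1979), 179--193.

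\bibitem{Loos}
Loos, O., \emph{Bounded Symmetric Domains and Jordan Pairs}, University of California, Irvine, 1977.

\end{thebibliography}

\end{document}
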